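# The exact capacity of a MIMO channel with a quantized precoder of proportional rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santipach and Honig found the large-system rate of limited-feedback beamforming and showed that random vector quantization (RVQ) attains it. For precoders whose rank is proportional to the number of antennas, they left open both the exact rate and the optimality of RVQ. We settle both questions. The rate is determined by a saddle-point problem in two scalar variables, at every SNR and feedback rate. RVQ is optimal up to an explicit error at every system size and every rank. The main tool is a quantitative asymptotic formula for rectangular Schur polynomials at arbitrary positive arguments.

## 1. The problem and previous results

Logarithms are natural. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

The channel $H$ is a random complex $n\times N$ matrix with $N\ge2$. We assume throughout that $HW$ has the same law as $H$ for every unitary $W$. The main example is the *Rayleigh channel*, with i.i.d. $\mathcal{CN}(0,1)$ entries. At a fixed SNR $\rho>0$, a precoder $P$ with $\|P\|_F\le1$ gives the rate
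$$J(HP)=\log\det(I+\rho HPP^*H^*).$$

With $B\ge1$ feedback bits, the receiver selects one of $M=2^B$ precoders. As in [1, Section IV], a rank-$K$ codebook consists of $N\times K$ matrices $V_j$ with $V_j^*V_j=I_K$. Its ergodic rate is
$$\mathbb E\max_{j\le M}J(HV_j/\sqrt K).$$
Let $C_{\rm opt}$ be the supremum of this rate over codebooks. Let $C_{\rm rvq}$ be its average when the $V_j$ are independent and Haar distributed.

**Rank one.** Take the Rayleigh channel with $K=1$, $n/N\to c\in(0,\infty)$ and $B\log2/N\to b$. Santipach and Honig [1, Theorems 3 and 4] and Dai, Liu and Rider [2] show that both rates equal $\log(\rho N)+\log\gamma(b)+o(1)$. With $b_*=\sqrt c-c\log(1+1/\sqrt c)$, the number $\gamma=\gamma(b)\ge c$ is given by
$$
\begin{cases}\gamma-c-c\log(\gamma/c)=b,& b\le b_*,\\ \gamma=(1+\sqrt c)^2-(1+\sqrt c)e^{b_*-b},& b\ge b_*.\end{cases}\tag{1}
$$

**Proportional rank.** For $K\asymp N$ and $B\asymp N^2$, the paper [1] gives only a Gaussian approximation and states the optimality of RVQ as an open problem. The papers [3, 4] bound the chordal distortion of Grassmannian codes and derive approximations to the rate from it. I know of no previous exact formula in this regime.

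**Spherical integrals.** The problem leads to the moments $\mathbb E\det(V^*AV)^m$ with $m\asymp N$. Husson [5] found their asymptotics at fixed rank, following work of Mergny and Potters. Husson and Ko [6] treated the additive analogue at rank $o(N)$.

At proportional rank, the theory of Matytsin and of Guionnet and Zeitouni [7] expresses limits of spherical integrals as variational problems over paths of measures. Maillard and Mourrat [8] give a numerical scheme and list the few explicitly solved cases. The case needed here, a rectangular partition against an arbitrary spectrum, is not on that list.

## 2. New results

For $y>0$ and $0\le p\le1$, put
$$w(y,p)=\tfrac12\Big(1+y+\sqrt{(1+y)^2-4py}\Big).$$
Let $\mu$ be a probability measure on $(0,\infty)$ with $\int|\log a|\,d\mu(a)<\infty$. For $t>0$ and $0<\kappa<1$, define
$$
U_\mu(t,\kappa)=\min_{x>0}\ \max_{0<p\le1}\Big\{t\log p-\kappa\log x+\int\log w(ax,p)\,d\mu(a)\Big\}.\tag{2}
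$$
The subscript $1$ refers to $\mu=\delta_1$, for which Section 4 gives
$$
U_1=t\log t+(1+t)\log(1+t)-(t+\kappa)\log(t+\kappa)-(t+1-\kappa)\log(t+1-\kappa).\tag{3}
$$
Set
$$F_\mu(t,\kappa)=\int_0^tU_\mu(s,\kappa)\,ds,\qquad \Lambda_\mu=F_\mu-F_1.$$

**Theorem 1 (exact capacity).** Suppose that, almost surely, the eigenvalue distribution of $H^*H/N$ converges to a deterministic law $\nu$ and $\limsup\|H\|^2/N<\infty$. Suppose also that $\mathbb E\|H\|^2=O(N)$. Let
$$K/N\to\kappa\in(0,1),\qquad B\log2/N^2\to b\in(0,\infty),$$
and let $\mu$ be the law of $1+\rho\lambda/\kappa$ for $\lambda\sim\nu$. Then
$$
\lim\frac{C_{\rm opt}}N=\lim\frac{C_{\rm rvq}}N=C_\infty(b):=\inf_{t>0}\frac{b+\Lambda_\mu(t,\kappa)}t .
$$

The Rayleigh channel with $n/N\to c$ satisfies the hypotheses, with $\nu$ the Marchenko–Pastur law of mean $c$ [9]. In the units of [1], where $\hat B=B/n^2$, the rate per receive antenna is $C_\infty(c^2\hat B\log2)/c$.

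Let $h(\kappa)=-\kappa\log\kappa-(1-\kappa)\log(1-\kappa)$. Let $T_\mu(\kappa)$ be the integral of $\log a$ over the top fraction $\kappa$ of the mass of $\mu$. This is the normalized rate with unlimited feedback.

**Corollary 2.** For the Rayleigh channel with $n/N\to c$, the following hold.

(a) Put $\theta(a)=ax_0/(1+ax_0)$, where $x_0$ is determined by $\int\theta\,d\mu=\kappa$. As $b\to0$,
$$C_\infty(b)=\int\log(1+ax_0)\,d\mu-\kappa\log x_0-h(\kappa)+(\sigma+o(1))\sqrt{2b},$$
where
$$\sigma^2=\log\frac{\kappa(1-\kappa)}{\int\theta(1-\theta)\,d\mu}.$$

(b) If $\kappa\le c$, there is a constant $D_0\in(0,\infty)$ such that, as $b\to\infty$,
$$T_\mu(\kappa)-C_\infty(b)\sim D_0\,e^{-b/(\kappa(1-\kappa))}.$$

Part (a) justifies the square-root law of [1] for small feedback and gives its coefficient at every SNR. In [1] that coefficient is simulated, except for the low-SNR approximation $\sigma^2\approx\rho^2(1-c)$ at $\kappa=c$, which agrees with (a). The truncated approximation in [1] reaches the unlimited-feedback rate at finite $b$. Part (b) shows that the true rate does not.

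**Theorem 3 (optimality at every size).**

(a) For all $n,N,K,B$,
$$0\le C_{\rm opt}-C_{\rm rvq}\le 4\sqrt{\frac{\rho}{NB}}\ \mathbb E\|H\|.$$

(b) Let $H$ be Rayleigh and let $P_1,\dots,P_M$ be arbitrary precoders with $\|P_j\|_F\le1$. Then one of them, $P_*$, satisfies
$$\mathbb E\max_jJ(HP_j)\le\mathbb E\max_{j}J(HW_jP_*)+4\sqrt{\frac{\rho}{NB}}\ \mathbb E\|H\|+\sqrt{2\rho N},$$
where $W_1,\dots,W_M$ are independent Haar unitaries.

For the Rayleigh channel with $n=O(N)$, the gap in (a) is $O(B^{-1/2})$ nats in total, uniformly in $K$. Part (b) shows that isotropic random codebooks with a single power profile remain asymptotically optimal per antenna when unequal stream powers are allowed.

Write $s_{m,k}(a)$ for the Schur polynomial of the rectangle with $k$ rows of length $m$.

**Theorem 4 (rectangular Schur polynomials).** There is a universal constant $C_0$ with the following property. Let $a_1\ge\dots\ge a_N>0$ have empirical distribution $\mu$. For all integers $m\ge1$ and $1\le k<N$,
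$$
\big|\log s_{m,k}(a)-N^2F_\mu(m/N,k/N)\big|\le C_0(m+N)N^{1/3}\log\frac{Na_1}{a_N}.
$$

Finally, the rank-one theorem extends to all sublinear ranks. This is to be expected from [5, 6], and we include a short direct proof.

**Theorem 5.** For the Rayleigh channel, let $n/N\to c\in(0,\infty)$, $1\le K=o(N)$ and $B\log2/(KN)\to b\in(0,\infty)$. Then both $C_{\rm opt}/K$ and $C_{\rm rvq}/K$ equal
$$\log(\rho N/K)+\log\gamma(b)+o(1).$$

The rate formulas concern equal-power precoders and the optimal receiver. We do not evaluate the rate for optimized power profiles or for linear receivers.

## 3. Proof of Theorem 3

We use the Gaussian isoperimetric inequality of Bakry and Ledoux [10]. Applied to sublevel sets, it has the following consequence. On a compact connected manifold with Ricci curvature at least $R>0$ and normalized volume, an $L$-Lipschitz function has the law of $Q(\xi)$. Here $\xi$ is standard normal and $Q$ is nondecreasing and $L/\sqrt R$-Lipschitz. The group $SU(N)$ with the Frobenius metric has $R=N/2$ [11, Appendix F].

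The derivative of $s\mapsto\log(1+\rho s^2)$ is at most $\sqrt\rho$. So the gradient of $J$ has operator norm at most $\sqrt\rho$, and $J$ is $\sqrt\rho$-Lipschitz for the nuclear norm. Hence
$$|J(HP)-J(H'P)|\le\sqrt\rho\,\|H-H'\|_F\qquad(\|P\|_F\le1).\tag{4}$$

Fix a deterministic $H_0$. Multiplying $W$ by a phase does not change $J(H_0WP)$, so we may take $W$ Haar on $SU(N)$. Then $J(H_0WP_j)$ has the law of $Q_j(\xi)$, where $Q_j$ is nondecreasing with Lipschitz constant
$$L_0=\sqrt{2\rho/N}\,\|H_0\|.$$

Choose $z\ge0$ with $\mathbb P(\xi>z)=1/M$. Let $r=Me^{-z^2/2}/\sqrt{2\pi}$ be the Gaussian hazard rate at $z$. Both Gaussian tails are log-concave, so for $s\ge0$,
$$M\,\mathbb P(\xi>z+s)\le e^{-rs},\qquad \mathbb P(\xi\le z-s)^M\le e^{-1-rs}.\tag{5}$$
The hazard rate is increasing, and $r\ge\max(z,\sqrt{2/\pi})$. Integrating it over $[0,z]$ gives $\log M\le\log2+r^2$. Therefore $B\le(\pi/2+1/\log2)r^2\le4r^2$.

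Let $P_*$ attain $v=\max_jQ_j(z)$. By (5),
$$\mathbb E\max_jJ(H_0WP_j)\le v+\sum_j\mathbb E(Q_j(\xi)-v)_+\le v+L_0/r.$$
For independent standard normals $\xi_j$, it also gives
$$\mathbb E\max_jJ(H_0W_jP_*)\ge v-L_0\,\mathbb E(z-\max_j\xi_j)_+\ge v-L_0/(er).$$
The first expectation thus exceeds the second by at most
$$2(1+1/e)L_0/\sqrt B\le4\sqrt{\rho/(NB)}\,\|H_0\|.\tag{6}$$

For (a), replace $H$ by $HW$, condition on $H$, and apply (6). Whichever $P_*=V_*/\sqrt K$ is selected, the matrices $W_jV_*$ form an RVQ codebook. The inequality $C_{\rm rvq}\le C_{\rm opt}$ is immediate.

For (b), let $\Sigma$ be the $N\times N$ diagonal matrix of ordered singular values of $H$, padded with zeros. By invariance we may replace $H$ by $\Sigma W$, with $W$ Haar and independent of $\Sigma$. Each singular value is 1-Lipschitz in $H$, so its variance is at most $1/2$ by the Gaussian Poincaré inequality. By (4), replacing $\Sigma$ by $H_0=\mathbb E\Sigma$ changes each of the two expected maxima by at most $\sqrt{\rho N/2}$. Now apply (6), noting that $\|H_0\|=\mathbb E\|H\|$. ∎

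## 4. The saddle-point problem

The aim of this section is to show that $F_\mu$ solves $e^{F_{tt}}+e^{F_{\kappa\kappa}}=1$. Section 5 compares it with a discrete version of the same equation.

Let $g(\alpha,\beta)=\log w(e^\alpha,e^\beta)$ for $\alpha\in\mathbb R$ and $\beta\le0$. Write
$$y=e^\alpha,\quad p=e^\beta,\quad q=1-p,\quad D=\sqrt{(1-y)^2+4qy}.$$
Then $(w-1)(w-y)=qy$, and $\max(1,y)=w(y,1)\le w\le1+y$. For $\beta<0$, differentiation gives
$$
g_\alpha=\frac12+\frac{y-1}{2D}\in(0,1),\qquad -g_\beta=\frac{1+y}{2D}-\frac12=\frac{py}{wD},\tag{7}
$$
$$
g_{\alpha\alpha}=\frac{qy(1+y)}{D^3},\qquad g_{\beta\beta}=-\frac{py(1+y)}{D^3}.
$$

Put $G(\alpha,\beta)=\int g(\alpha+\log a,\beta)\,d\mu(a)$. Inside integrals against $\mu$, the symbol $y$ means $ae^\alpha$. The expressions in (7) are smooth functions of $y/(1+y)\in[0,1]$ and $p\in[0,1)$. Hence $G$ is smooth for $\beta<0$, and there
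$$G_{\alpha\alpha}>0>G_{\beta\beta},\qquad pG_{\alpha\alpha}+qG_{\beta\beta}=0.\tag{8}$$
The identity in (8) is linear in $G$. This is why an arbitrary spectrum can be handled.

With $x=e^\alpha$, the expression in (2) is $\Psi(\alpha,\beta)=t\beta-\kappa\alpha+G(\alpha,\beta)$. Put
$$\Psi_0(\alpha)=\Psi(\alpha,0)=-\kappa\alpha+\int(\alpha+\log a)_+\,d\mu.$$
This function tends to $\infty$ as $|\alpha|\to\infty$. Its minimum is $T_\mu(\kappa)$, attained at any $\alpha_0$ for which $e^{-\alpha_0}$ is an upper $\kappa$-quantile of $\mu$.

**Lemma 6.**

(a) $\Psi$ has a saddle point, and its coordinate $p=p_\mu(t,\kappa)$ is unique. The function $U_\mu$ is continuous, and is $C^1$ in $t$ with $\partial_tU_\mu=\log p_\mu$.

(b) $|U_\mu-U_{\mu'}|\le\mathbb E|\log a-\log a'|$ for every coupling $(a,a')$ of $\mu$ and $\mu'$.

(c) Formula (3) holds, and
$$T_\mu\le U_\mu\le T_\mu+U_1,\qquad 0\le U_1\le\min\{h(\kappa),1/(4t)\}.$$

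(d) $p_\mu=O(t)$ as $t\to0$, locally uniformly in $\kappa$.

(e) Suppose that $\mu=\delta_1$, or that $\mu$ has a continuous strictly positive density on $(0,\infty)$. Then $F=F_\mu$ has continuous derivatives $F_{tt}$ and $F_{\kappa\kappa}$, and
$$e^{F_{tt}}+e^{F_{\kappa\kappa}}=1.\tag{9}$$

*Proof.* (a) The function $\Psi$ is continuous, convex in $\alpha$ and strictly concave in $\beta$. Moreover,
$$t\beta+\Psi_0(\alpha)\le\Psi(\alpha,\beta)\le t\beta+\Psi_0(\alpha)+\log2.$$
The minimax theorem for coercive convex–concave functions gives a saddle point, and strict concavity makes $\beta$ unique. Comparing with $(\alpha_0,\beta)$ and with $(\alpha,0)$ shows that every saddle point satisfies
$$\Psi_0(\alpha)\le T_\mu+\log2,\qquad t\beta\ge-\log2.\tag{10}$$
Locally in $(t,\kappa)$, the problem may therefore be restricted to a compact box, which gives continuity. Also,
$$U_\mu=\max_\beta\big\{t\beta+\min_\alpha(G-\kappa\alpha)\big\}$$
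has a unique maximizer. So it is $C^1$ in $t$, with derivative $\beta$.

(b) By (7), $g$ is 1-Lipschitz in $\alpha$.

(c) For $\mu=\delta_1$, the saddle equations $g_\alpha=\kappa$ and $-g_\beta=t$ are solved by
$$y=\frac{t+\kappa}{t+1-\kappa},\qquad p_1=\frac{t(1+t)}{(t+\kappa)(t+1-\kappa)}<1.\tag{11}$$
At this point $D=1/(t+1-\kappa)$ and $w=(1+t)D$, and substitution gives (3).

Taking $\beta=0$ gives $U_\mu\ge T_\mu$, and in particular $U_1\ge0$. By (7), $g(\alpha+s,\beta)\le g(\alpha,\beta)+s_+$. Hence
$$\Psi(\alpha_0+\alpha,\beta)\le T_\mu+t\beta-\kappa\alpha+g(\alpha,\beta),$$
which gives $U_\mu\le T_\mu+U_1$. The bound $w\le1+y$ gives $U_1\le h(\kappa)$. Since $w(1,p)=1+\sqrt q$, we also have $U_1\le\sup_q(\sqrt q-tq)\le1/(4t)$.

(d) At a saddle point, the left derivative of $\Psi$ in $\beta$ is nonnegative. By (7), using monotone convergence if $\beta=0$,
$$t\ge\int\frac{py}{wD}\,d\mu\ge p\int\frac{y}{(1+y)^2}\,d\mu.\tag{12}$$
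By (10), $\alpha$ is bounded uniformly in $t$ and locally uniformly in $\kappa$. So the last integral is bounded away from zero.

(e) We first note that $\beta<0$. For $\delta_1$ this is (11). For a positive continuous density, the first integral in (12) diverges at $p=1$, because then $D=|1-y|$.

The saddle point therefore solves $\kappa=G_\alpha$ and $t=-G_\beta$, and it is unique by (8). The Jacobian of this system is $d=G_{\alpha\beta}^2-G_{\alpha\alpha}G_{\beta\beta}>0$. So $(\alpha,\beta)$ is smooth in $(t,\kappa)$, with
$$\partial_\kappa\alpha=-G_{\beta\beta}/d,\qquad \partial_t\beta=G_{\alpha\alpha}/d.$$
Since $\partial_\kappa U_\mu=-\alpha$, the identity in (8) gives
$$\partial_\kappa^2U_\mu=\frac{G_{\beta\beta}}d=-\frac pq\,\partial_t\beta=\partial_t\log q.$$
Consequently,
$$\partial_\kappa^2\int_\varepsilon^tU_\mu(s,\kappa)\,ds=\log q(t,\kappa)-\log q(\varepsilon,\kappa).$$
Let $\varepsilon\to0$. By (c) and (d), the integral and its second derivative both converge locally uniformly in $\kappa$. Hence $F_{\kappa\kappa}=\log q$. By (a), $F_{tt}=\log p$, and (9) follows. ∎

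## 5. Proof of Theorem 4

Apply the Desnanot–Jacobi identity to the Jacobi–Trudi determinant of $s_{m,k+1}$. This gives Kirillov's identity [12]:
$$s_{m,k}^2=s_{m+1,k}\,s_{m-1,k}+s_{m,k+1}\,s_{m,k-1}.$$
Put $f(m,k)=\log s_{m,k}(a)$, and let $\Delta_1,\Delta_2$ denote centered second differences in $m$ and $k$. The identity becomes
$$e^{\Delta_1f}+e^{\Delta_2f}=1\qquad(m\ge1,\ 1\le k<N).\tag{13}$$
We compare (13) with (9) by smoothing each solution into a strict supersolution of the other equation. This use of convexity follows Krylov's method for finite-difference schemes [13].

### Step 1. A priori bounds

Multiplying all $a_i$ by $r$ adds $mk\log r$ to both terms in the theorem. So assume $a_N=1$, and put $\ell=\log a_1$. The function $\Theta(k)=NT_\mu(k/N)$ interpolates $\sum_{i\le k}\log a_i$ linearly and is $\ell$-Lipschitz.

Let $\mu'$ be the law of $ae^{\xi/N}$, where $a\sim\mu$ and $\xi$ is an independent standard normal. For real $m,k$ put
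$$\Phi(m,k)=N^2F_{\mu'}(m/N,k/N),\qquad \Phi^\circ(m,k)=N^2F_1(m/N,k/N).$$
For integer $m,k$ put $f^\circ(m,k)=\log s_{m,k}(1^N)$.

The functions $\Phi$ and $\Phi^\circ$ satisfy (9) in the variables $(m,k)$, and $f^\circ$ satisfies (13). In particular, $f$ and $\Phi$ are concave in each variable separately. Lemma 6(b) gives $|\Phi-N^2F_\mu(m/N,k/N)|\le m$, so it suffices to bound $|f-\Phi|$.

The polynomial $s_{m,k}(a)$ is a sum of $s_{m,k}(1^N)$ monomials, one for each semistandard tableau. The largest is $(a_1\cdots a_k)^m$. This and Lemma 6(b),(c) give
$$0\le f-m\Theta\le f^\circ,\qquad -m\le\Phi-m\Theta\le\Phi^\circ+m.\tag{14}$$

Counting tableaux by columns gives $s_{m,k}(1^N)\le\binom Nk^m$. Counting them by the contents of their rows gives $s_{m,k}(1^N)\le(m+1)^{N^2}$. Together with Lemma 6(c), this yields
$$0\le f^\circ,\Phi^\circ\le mNh(k/N),\qquad f^\circ,\Phi^\circ=o(m)\ \text{ as }m\to\infty,\tag{15}$$
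where the last statement is uniform in $k$ for fixed $N$.

Set
$$L=\lceil N^{1/3}\rceil,\quad R=L+2,\quad \varepsilon=5/L^2,\quad \Omega=[R,\infty)\times[R,N-R],$$
and define the affine barrier
$$Z(m)=(m+N)\big(R\ell+R\log(eN)+2\big).$$
We have $Nh(k/N)\le\min(k,N-k)\log(eN)$ for $1\le k\le N-1$. So, for such $k$,
$$mNh(k/N)+m(R\ell+1)\le Z(m)\quad\text{if }m\le R\text{ or }\min(k,N-k)\le R.\tag{16}$$
By (14)–(16), $|f-\Phi|\le Z$ at the lattice points outside $\Omega$. It remains to treat $\Omega$, which we may assume nonempty.

### Step 2. Kernels and averaging

Define
$$\tau(x)=(1-|x|)_+,\quad \eta(x)=L^{-1}\tau(x/L),\quad \varphi=\tau*\eta,\quad \psi=\min(\eta,\varphi).$$
For every $C^2$ function $u$ of one variable, $\Delta u=\tau*u''$. The function $\varphi$ is $C^2$, with $\varphi''=\Delta\eta$. It inherits from $\tau$ the identities
$$\sum_{j\in\mathbb Z}\varphi(x-j)=1,\qquad \sum_{j\in\mathbb Z}j\,\varphi(x-j)=x.$$

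The kernel $\eta$ is $L^{-2}$-Lipschitz and is affine between its kinks at $0$ and $\pm L$. So $|\varphi-\eta|\le1/(3L^2)$, and $\varphi=\eta$ outside three open intervals of length 2. It follows that
$$\int\psi\ge1-2/L^2,\qquad \sum_{j\in\mathbb Z}\psi(x-j)\ge1-2/L^2.\tag{17}$$

We use the following averaging fact. Let $\omega$ be a compactly supported positive measure, of finite total mass greater than 1, on the curve $\{(u,v):e^u+e^v=1\}$. Then
$$\exp\Big(\int u\,d\omega\Big)+\exp\Big(\int v\,d\omega\Big)<1.\tag{18}$$
Indeed, $u$ and $v$ are negative on the curve, so normalizing $\omega$ strictly increases both integrals. Jensen's inequality then applies.

### Step 3. Upper bound on $f$

On $\Omega\cap\mathbb Z^2$ define
$$\Phi^+=\Phi*(\eta\otimes\eta)+\varepsilon f^\circ.$$
Since $\Phi_{mm}$ and $\Phi_{kk}$ are negative, at interior lattice points we have
$$\Delta_1\Phi^+=\Phi_{mm}*(\varphi\otimes\eta)+\varepsilon\Delta_1f^\circ\le\Phi_{mm}*(\psi\otimes\psi)+\varepsilon\Delta_1f^\circ,$$
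$$\Delta_2\Phi^+=\Phi_{kk}*(\eta\otimes\varphi)+\varepsilon\Delta_2f^\circ\le\Phi_{kk}*(\psi\otimes\psi)+\varepsilon\Delta_2f^\circ.$$
The two right-hand sides use the same weights. By (17), their total mass is at least $1-4/L^2+\varepsilon>1$. So (18) gives
$$e^{\Delta_1\Phi^+}+e^{\Delta_2\Phi^+}<1.\tag{19}$$

By (14), $f-\Phi^+\le f^\circ+m(R\ell+1)$. By (15) and (16), the function $f-\Phi^+-Z$ is therefore nonpositive on $\partial\Omega$ and tends to $-\infty$ as $m\to\infty$.

If it were positive somewhere, it would attain its maximum at an interior lattice point. There $\Delta_if\le\Delta_i\Phi^+$ for $i=1,2$, contradicting (13) and (19). Hence $f\le\Phi^++Z$. Separate concavity gives $\Phi*(\eta\otimes\eta)\le\Phi$, so
$$f\le\Phi+\varepsilon f^\circ+Z.\tag{20}$$

### Step 4. Lower bound on $f$

For real $(m,k)\in\Omega$ define
$$\tilde f(m,k)=\sum_{i,j}f(i,j)\,\varphi(m-i)\varphi(k-j),\qquad f^+=\tilde f+\varepsilon\Phi^\circ.$$
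Summation by parts gives
$$\tilde f_{mm}=\sum_{i,j}\Delta_1f(i,j)\,\eta(m-i)\varphi(k-j)\le\sum_{i,j}\Delta_1f(i,j)\,\psi(m-i)\psi(k-j).$$
The same upper bound holds for $\tilde f_{kk}$ with $\Delta_2$ in place of $\Delta_1$. By (13), (17) and (18),
$$e^{f^+_{mm}}+e^{f^+_{kk}}<1.\tag{21}$$

By (14) and the two identities for $\varphi$, we have $\tilde f\ge m(\Theta(k)-R\ell)$. Thus $\Phi-f^+\le\Phi^\circ+m(R\ell+1)$. As before, $\Phi-f^+-Z$ is nonpositive on $\partial\Omega$ and tends to $-\infty$ as $m\to\infty$.

At an interior maximum we would have $\Phi_{mm}\le f^+_{mm}$ and $\Phi_{kk}\le f^+_{kk}$, contradicting (9) and (21). Hence $\Phi\le f^++Z$. At lattice points, separate concavity and the symmetry of $\varphi$ give $\tilde f\le f$. So
$$\Phi\le f+\varepsilon\Phi^\circ+Z.\tag{22}$$

Combining (15), (20) and (22) gives $|f-\Phi|\le5mN/L^2+Z(m)$. Since $L=\lceil N^{1/3}\rceil$, Theorem 4 follows. ∎

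## 6. Proofs of Theorem 1 and Corollary 2

Let $A$ be positive definite with eigenvalues $a$, and let $V$ be a Haar $N\times K$ isometry. For integers $m\ge0$ we have the classical identity
$$\mathbb E\det(V^*AV)^m=\frac{s_{m,K}(a)}{s_{m,K}(1^N)}.\tag{23}$$
To see it, let $\pi$ be the irreducible representation of $GL_N$ with highest weight $(m^K)$. Its unit highest-weight vector is $u=(e_1\wedge\dots\wedge e_K)^{\otimes m}$. If $V$ consists of the first $K$ columns of a Haar unitary $W$, then $\det(V^*AV)^m=\langle u,\pi(W^*AW)u\rangle$. By Schur's lemma, the average is $\operatorname{tr}\pi(A)/\dim\pi$.

The next lemma is the standard Gärtner–Ellis tilting argument.

**Lemma 7.** Let $s_N\to\infty$ and $s_N^{-1}\log M_N\to b\in(0,\infty)$. Suppose that
$$s_N^{-1}\log\mathbb E e^{s_NtX_N}\to\Lambda(t)\quad\text{for all }t>0,$$
where $\Lambda\in C^1(0,\infty)$ and $\Lambda(0+)=0$. Then the maximum of $M_N$ independent copies of $X_N$ converges in probability to
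$$v=\inf_{t>0}\frac{b+\Lambda(t)}t.$$
If $I(t):=t\Lambda'(t)-\Lambda(t)$ equals $b$ at some $t_b$, then $v=\Lambda'(t_b)$.

*Proof.* The limit $\Lambda$ is convex, and its tangent inequality at $t_b$ gives the last assertion. Markov's inequality and a union bound show that the maximum is at most $v+\delta$ with probability tending to one, for each $\delta>0$.

For the lower bound, tilt the law of $X_N$ by $e^{s_NtX_N}$. Since $\Lambda$ is differentiable at $t$, Chernoff bounds show that $X_N\to\Lambda'(t)$ in probability under the tilted law. Undoing the tilt gives
$$\mathbb P(|X_N-\Lambda'(t)|<\delta)\ge\exp\{-s_N(I(t)+t\delta+o(1))\}.$$
So if $I(t)<b$ and $\delta$ is small, the maximum exceeds $\Lambda'(t)-\delta$ with probability tending to one.

Convexity gives $\Lambda(t)\le t\Lambda'(t)\le\Lambda(2t)-\Lambda(t)$, so $I(0+)=0$. If $I$ first reaches $b$ at $t_b$, let $t\uparrow t_b$. If $I$ never reaches $b$, use $\Lambda'(t)\ge\Lambda(t)/t\ge v-b/t$ and let $t\to\infty$. ∎

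**Proof of Theorem 1.** Put $A=I+(\rho/K)H^*H$, so that $J(HV/\sqrt K)=\log\det(V^*AV)$. Condition on the sequence of channels. Almost surely, the spectra of $A$ stay in a compact subset of $[1,\infty)$ and their empirical laws converge to $\mu$.

Apply Theorem 4 to the numerator and the denominator of (23). By Lemma 6(a)–(c),
$$N^{-2}\log\mathbb E_V\det(V^*AV)^m\to\Lambda_\mu(t,\kappa)$$
along integers $m$ with $m/N\to t>0$. The same limit holds for the real exponent $tN$, because $s\mapsto s^{-1}\log\mathbb EY^s$ is nondecreasing for any positive random variable $Y$.

By Lemma 6, $\Lambda_\mu(\cdot,\kappa)$ is $C^1$ and vanishes at $0+$. Apply Lemma 7 with $s_N=N^2$ and $X_N=N^{-1}\log\det(V^*AV)$. It shows that $N^{-1}\max_jJ(HV_j/\sqrt K)\to C_\infty(b)$ in probability for RVQ.

This quantity lies between $0$ and $\log(1+\rho\|H\|^2/K)$, so it is bounded in $L^2$. Hence $C_{\rm rvq}/N\to C_\infty(b)$. Theorem 3(a) gives the same limit for $C_{\rm opt}/N$. ∎

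**Proof of Corollary 2.** Write $\Lambda=\Lambda_\mu(\cdot,\kappa)$. By Lemma 6(a), $\Lambda'=U_\mu-U_1$ and $\Lambda''=\log(p_\mu/p_1)$.

(a) As $t\to0$, we have $p_\mu\to0$ while $\alpha$ stays bounded. The saddle equations $G_\alpha=\kappa$ and $-G_\beta=t$, together with (7), then give
$$e^\alpha\to x_0,\qquad t/p_\mu\to\int\theta(1-\theta)\,d\mu.$$
By (11), $t/p_1\to\kappa(1-\kappa)$. So $\Lambda'(0+)$ is the constant term in the statement, and $\Lambda''(0+)=\sigma^2$. We have $\sigma^2>0$, because $\int\theta(1-\theta)\,d\mu=\kappa(1-\kappa)-\operatorname{Var}_\mu\theta$ and $\mu$ is not a point mass.

Thus $I(t)\sim\sigma^2t^2/2$ and $t_b\sim\sqrt{2b}/\sigma$. The claim follows from $C_\infty(b)=\Lambda'(t_b)$.

(b) We can choose a minimizer $\alpha_0$ of $\Psi_0$ with $\int|1-ae^{\alpha_0}|^{-1/2}d\mu<\infty$. If $\kappa<c$, the upper $\kappa$-quantile lies inside the Marchenko–Pastur bulk, where the density is locally bounded. If $\kappa=c<1$, take $e^{-\alpha_0}$ in the gap between the atom at 1 and the bulk.

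The number $u=w-\max(1,y)$ satisfies $u(u+|1-y|)=qy$. Hence
$$\log w-\log\max(1,y)\le\min\Big\{\sqrt q,\frac q{|1-y|}\Big\}\le q^{3/4}|1-y|^{-1/2}.$$
Taking $\alpha=\alpha_0$ in the saddle problem gives, for some constant $C$,
$$0\le U_\mu-T_\mu\le\sup_{q\ge0}\,(Cq^{3/4}-tq)=O(t^{-3}).$$

Put $\chi=\kappa(1-\kappa)$. By (3), $U_1=\chi/t+O(t^{-2})$. Therefore
$$\Lambda'(t)=T_\mu-\chi/t+O(t^{-2}),\qquad I(t)=\chi\log t+\text{const}+o(1).$$
So $t_b$ is asymptotic to a positive constant times $e^{b/\chi}$, and $T_\mu-C_\infty(b)\sim\chi/t_b$. ∎

## 7. Proof of Theorem 5

Put $A=\frac K{\rho N}I+\frac1NH^*H$. Then
$$J(HV/\sqrt K)=K\log(\rho N/K)+\log\det(V^*AV).$$
Almost surely, the eigenvalue distribution of $A$ converges to the Marchenko–Pastur law $\nu$, and $\|A\|\to\lambda_+=(1+\sqrt c)^2$ [9]. Condition on such a sequence, and let $m/N\to t>0$.

Since $K=o(N)$, the hook-content formula gives
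$$\log s_{m,K}(1^N)=\sum_{i\le K}\sum_{j\le m}\log\frac{N+j-i}{i+j-1}=KN\,(S_1(t)+o(1)),\tag{24}$$
where $S_1(t)=(1+t)\log(1+t)-t\log t$. We claim that
$$\frac{\log s_{m,K}(a)}{KN}\to S(t):=\min_{r\ge\lambda_+}\Big\{t\log r-\int\log(1-\lambda/r)\,d\nu(\lambda)\Big\}.\tag{25}$$

*Upper bound.* Dropping the column constraints on tableaux gives $s_{m,K}\le s_{m,1}^K$. The generating function of $s_{m,1}$ gives $s_{m,1}(a)\le r^m\prod_i(1-a_i/r)^{-1}$ for $r>\|A\|$. Take limits and then optimize over $r>\lambda_+$.

*Lower bound.* Round the $a_i$ down to multiples of a small $\delta>0$. Keep the positive values $v_j$ whose multiplicities satisfy $N_j/N\to\pi_j>0$. Placing tableaux on consecutive disjoint alphabets side by side gives
$$s_{m,K}(a)\ge\prod_jv_j^{Km_j}s_{m_j,K}(1^{N_j})\qquad\text{whenever }\sum_jm_j=m.$$
Choose $r_\delta>\max_jv_j$ with $\sum_j\pi_jv_j/(r_\delta-v_j)=t$, and take $m_j/N\to\pi_jv_j/(r_\delta-v_j)$. By (24), the lower limit in (25) is at least
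$$t\log r_\delta-\sum_j\pi_j\log(1-v_j/r_\delta).$$
We have $\lambda_+-\delta\le r_\delta\le\lambda_+(1+1/t)$. Let $\delta\to0$ along a subsequence on which $r_\delta$ converges. Fatou's lemma proves (25).

An interior minimizer in (25) solves $\int\lambda/(r-\lambda)\,d\nu=t$. The Marchenko–Pastur Stieltjes transform gives the minimizer $r=(1+t)(c+t)/t$ for $t\le\sqrt c$, and $r=\lambda_+$ for $t\ge\sqrt c$. Since $S'=\log r$ and $S(0+)=0$, the function $\Lambda=S-S_1$ is $C^1$, vanishes at $0+$, and satisfies
$$
\big(e^{\Lambda'(t)},\,I(t)\big)=\begin{cases}\big(c+t,\ \ t-c\log(1+t/c)\big),&t\le\sqrt c,\\[3pt] \Big(\dfrac{\lambda_+t}{1+t},\ \ b_*+\log\dfrac{1+t}{1+\sqrt c}\Big),&t\ge\sqrt c.\end{cases}
$$
Eliminating $t$ from $I(t)=b$ gives $e^{\Lambda'(t_b)}=\gamma(b)$, as defined in (1).

Use (23) and pass to real exponents as before. Lemma 7 with $s_N=KN$ then gives
$$\max_jK^{-1}\log\det(V_j^*AV_j)\to\log\gamma(b)\quad\text{in probability}.$$

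This maximum is at most $\log\|A\|$ and at least $K^{-1}\log\det(V_1^*H^*HV_1/N)$. By the Bartlett decomposition, the lower bound is an average of variables $\log(\Gamma_i/N)$, where $\Gamma_i$ is Gamma distributed with shape $n-i+1$ and $1\le i\le K$. Both bounds are bounded in $L^2$ for large $N$, so the expectations converge. This proves the claim for $C_{\rm rvq}$, and Theorem 3(a) transfers it to $C_{\rm opt}$. ∎

## References

1. W. Santipach and M. L. Honig, *Capacity of a multiple-antenna fading channel with a quantized precoding matrix*, IEEE Trans. Inf. Theory 55(3), 2009. arXiv:0704.0217.
2. W. Dai, Y. Liu and B. Rider, *Effect of finite rate feedback on CDMA signature optimization and MIMO beamforming vector selection*. arXiv:cs/0612078.
3. W. Dai, Y. Liu and B. Rider, *Quantization bounds on Grassmann manifolds and applications to MIMO communications*. arXiv:cs/0603039.
4. W. Dai, Y. Liu, V. K. N. Lau and B. Rider, *On the information rate of MIMO systems with finite rate channel state feedback using beamforming and power on/off strategy*. arXiv:cs/0603040.
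5. J. Husson, *Asymptotic behavior of multiplicative spherical integrals and S-transform*. arXiv:2108.11842.
6. J. Husson and J. Ko, *Spherical integrals of sublinear rank*. arXiv:2208.03642.
7. A. Guionnet and O. Zeitouni, *Large deviations asymptotics for spherical integrals*, J. Funct. Anal. 188, 2002.
8. A. Maillard and J.-C. Mourrat, *Efficient computation of the asymptotics of extensive-rank HCIZ integrals*, 2026. arXiv:2609.07771.
9. Z. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.
10. D. Bakry and M. Ledoux, *Lévy–Gromov's isoperimetric inequality for an infinite dimensional diffusion generator*, Invent. Math. 123, 1996.
11. G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.
12. A. N. Kirillov, *Completeness of states of the generalized Heisenberg magnet*, Zap. Nauchn. Sem. LOMI 134, 1984.
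13. N. V. Krylov, *On the rate of convergence of finite-difference approximations for Bellman's equations*, St. Petersburg Math. J. 9, 1998.
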